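\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Lazebnik's conjecture on colorings of Tur\'an graphs\\ for many colors and all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Linial and Wilf asks which graphs with given numbers of vertices and edges have the most proper $q$-colorings. Lazebnik conjectured that the Tur\'an graph $T_{n,r}$ is the unique answer at its own number of edges, for all $n,q\ge r$. Ma and Naves found counterexamples with $q=O(r^2/\log r)$. For large $q$, the known exact results need either $n$ large in terms of $q$, with further conditions on $r$ and $q$, or $q$ at least a high power of $n$.

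We prove that for every $r\ge2$ there is a constant $q_0(r)$ such that the conjecture holds for all $q\ge q_0(r)$ and all $n\ge r$. Together with earlier results, this proves the case $r=2$ for all but finitely many pairs $(n,q)$. The proof carries over to colorings a method of Chen and Li from spectral supersaturation, in which edges added inside the parts are weighed against the second-order effect of unbalancing the parts.
\end{abstract}

\section{Introduction}

Let $P(G,q)$ be the number of proper colorings of a graph $G$ with $q$ colors. In the 1980s, Linial \cite{Lin} and Wilf \cite{Wilf} independently asked for the maximum of $P(G,q)$ over graphs with $n$ vertices and $m$ edges. Both were led to the question by the complexity of coloring. The survey \cite{LazSurvey} describes its history.

The most studied case is $m=e(T_{n,r})$, where $T_{n,r}$ is the balanced complete $r$-partite graph on $n$ vertices. By Tur\'an's theorem, no other graph of this order and size has an $r$-coloring. Lazebnik conjectured that $T_{n,r}$ keeps its lead when more colors are allowed; see \cite{LPW,LazSurvey}.

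\begin{conjecture}[Lazebnik]\label{conj}
Let $r\ge2$ and $n,q\ge r$. If $G\not\cong T_{n,r}$ has $n$ vertices and $e(T_{n,r})$ edges, then $P(G,q)<P(T_{n,r},q)$.
\end{conjecture}

\subsection{Earlier work on the conjecture}

Most results fix $q$ and let $n$ grow. Lazebnik, Pikhurko and Woldar \cite{LPW} treated $r=2$, $q=3$ and even $n$. Loh, Pikhurko and Sudakov \cite{LPS} then used the regularity lemma to reduce the asymptotic problem to a finite optimization problem. The following exact results are known.

\begin{theorem}[\cite{LPS,Norin,Fuentes}]\label{thm:known}
Conjecture~\ref{conj} holds for all $n\ge n_0(r,q)$ in each of these cases:
$q=r+1$ (Loh--Pikhurko--Sudakov); $r$ divides $q$ (Norin); $r=2$ and $q\ge5$ is odd (Fuentes).
\end{theorem}

Lazebnik and Tofts \cite{LT} extended the case $q=r+1$ to all $n$, and Tofts \cite{Tofts} did the same for $r=2$, $q=4$. For $r=2$ and regular $G$, the non-strict inequality follows from a theorem of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. At the other extreme, Lazebnik \cite{Laz91} verified the conjecture when $r$ divides $n$ and $q$ is at least of order $n^6$.

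Some lower bound on $q$ is necessary. For large $r$, Ma and Naves \cite{MN} constructed counterexamples with $q$ as large as a constant multiple of $r^2/\log r$. They also showed that $T_{n,r}$ is asymptotically optimal, as $n\to\infty$, when $q$ is fixed and exceeds a larger multiple of $r^2/\log r$. This leaves the question of whether the conjecture is true once $q$ is large in terms of $r$ alone. To our knowledge, no earlier exact result covers, for instance, $q=n$ or $q=\lceil\sqrt n\,\rceil$ for large $n$, even when $r=2$.

\subsection{Main results}

We answer this question positively; see Table~\ref{tab}.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $q_0(r)$ such that the following holds for all $q\ge q_0(r)$ and all $n\ge r$. Every graph $G$ with $n$ vertices and $e(T_{n,r})$ edges satisfies
\[
P(G,q)\le P(T_{n,r},q),
\]
with equality only if $G\cong T_{n,r}$.
\end{theorem}

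For $r=2$, Theorem~\ref{thm:known} handles each of the finitely many values $q<q_0(2)$ once $n$ is large. So we obtain the following.

\begin{corollary}\label{cor}
For $r=2$, Conjecture~\ref{conj} holds for all but finitely many pairs $(n,q)$. In particular, if $n$ is sufficiently large, then $T_{n,2}$ is the unique maximizer simultaneously for all $q\ge2$.
\end{corollary}

We do not compute $q_0(r)$, and we do not decide the finitely many pairs left by Corollary~\ref{cor}.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Colors & Order & Conclusion & Source\\
\midrule
$q=r+1$ & all $n$ & exact & \cite{LT}\\
$r\mid q$, or $r=2$ & $n\ge n_0(r,q)$ & exact & \cite{LPS,Norin,Fuentes}\\
$q\ge Cr^2/\log r$, fixed & $n\to\infty$ & asymptotic & \cite{MN}\\
$q\ge Cn^6$ & $r\mid n$ & exact & \cite{Laz91}\\
$q\ge q_0(r)$ & all $n$ & exact & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
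\caption{Ranges in which $T_{n,r}$ has the most $q$-colorings.}\label{tab}
\end{table}

\subsection{Proof overview and organization}

From now on $r$ is fixed, and implied constants may depend on $r$. We write $T=T_{n,r}$ and $P(G)=P(G,q)$, and we put $\log0=-\infty$.

Our strategy comes from the work of Chen and Li \cite{CL} on spectral supersaturation. They describe a graph near $T$ as a complete $r$-partite graph $K$ with $s$ \emph{class-edges} added inside the parts and $h$ \emph{cross-edges} deleted, and they measure imbalance by $D=e(T)-e(K)$. The first-order term of the spectral radius cannot tell the competing graphs apart. They therefore expand to second order and compare the effect of the class-edges with the effect of $D$.

Colorings lead to a similar comparison. If $e(G)=e(T)$, then $s=h+D$. Unbalancing the parts \emph{increases} the number of colorings, and the class-edges must cancel this gain. We use two estimates, according to the size of $n/q$. For a complete multipartite graph $K$ with any number of parts $n_1,n_2,\dots$ summing to $n$, put
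\[
a_0=\lfloor n/r\rfloor,\qquad M(K)=\sum_i n_i(n_i-a_0)(n_i-a_0-1)\ge0 .
\]

\begin{theorem}[The second-order estimate]\label{thm:many}
For every $L>0$ there is $\kappa>0$ with the following property. If $n$ is sufficiently large and $n\le Lq$, then there is a real number $\beta=\beta(n,q,r)$ such that every complete multipartite graph $K$ on $n$ vertices satisfies
\begin{equation}\label{eq:second}
\log P(K)\le\log P(T)+\beta\bigl(e(T)-e(K)\bigr)-\frac{\kappa M(K)}{q^2}.
\end{equation}
Moreover, $T$ is the unique maximizer of $\log P(G)+\beta e(G)$ among all $n$-vertex graphs.
\end{theorem}

For fewer colors, the natural scale is the concave increasing function
\[
b(s)=\frac sn+\min\Bigl\{\frac{s}{q^2},\frac{\sqrt s}{q}\Bigr\}.
\]

\begin{theorem}\label{thm:few}
Let $q\to\infty$ and $n/q\to\infty$. Let $G$ have $n$ vertices and $e(T)$ edges, and let $s$ be the least number of edges whose deletion makes $G$ $r$-partite. If $s=o(n^2)$, then
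\[
\log P(G)\le\log P(T)-\omega\, b(s)
\]
for some $\omega\to\infty$.
\end{theorem}

\begin{remark}
The last assertion of Theorem~\ref{thm:many} fails for few colors, so a second estimate is needed. Let $r=2$, let $q=2k+1\ge3$ be fixed, and let $n$ be even and large. The graph $K_{n/2+1,n/2-1}$ has one edge fewer than $T$, and about $\frac12\bigl(\frac{k+1}k+\frac k{k+1}\bigr)$ times as many colorings. This forces $\beta$ to exceed a positive constant, and then $T_{n,3}$ beats $T$.
\end{remark}

\paragraph{Proof overview.}
For Theorem~\ref{thm:many}, we write $P(K)$ as a product over the parts times a point probability. The logarithm of the product has a first-order term that depends only on $e(K)$, and its second-order term gives the loss $M(K)/q^2$. The point probability varies much less. Symmetrization then passes from complete multipartite graphs to all graphs.

For Theorem~\ref{thm:few}, imbalance raises $\log P$ by $O(b(D))$, and the missing cross-edges raise it by $O(h/n)$. The class-edges lower it by an unbounded multiple of $b(s)$. Since $s=h+D$, the class-edges win.

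\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:many} proves Theorem~\ref{thm:many}. Section~\ref{sec:few} proves Theorem~\ref{thm:few} and deduces Theorem~\ref{thm:main}. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $k_j(G)$ be the number of copies of $K_j$ in $G$. The first lemma combines the removal lemma \cite{EFR} with the Erd\H{o}s--Simonovits stability theorem \cite{Sim}.

\begin{lemma}\label{lem:ES}
If $G$ has $n$ vertices and $e(T)$ edges, and $k_{r+1}(G)=o(n^{r+1})$, then $G$ can be made $r$-partite by deleting $o(n^2)$ edges.
\end{lemma}

We also need Janson's form of Suen's inequality.

\begin{lemma}[Janson \cite{Janson}]\label{lem:Suen}
Let $(I_i)$ be indicator variables with a dependency graph $\sim$, so that two subfamilies with no edge between them are independent. Put $\mu=\sum_i\E I_i$, $\delta=\max_i\sum_{j\sim i}\E I_j$ and $\Gamma=\sum_{\{i,j\}:\,i\sim j}\E I_iI_j$. Then
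\[
\Pr\Bigl(\sum_i I_i=0\Bigr)\le\exp\Bigl(-\min\Bigl\{\frac{\mu^2}{8\Gamma},\frac{\mu}{6\delta},\frac\mu2\Bigr\}\Bigr).
\]
\end{lemma}

\subsection{Symmetrization}

The next two lemmas are versions of Zykov's symmetrization. Bollob\'as \cite{Bol} combined symmetrization with supporting lines to count cliques, and Pikhurko, Staden and Yilma \cite{PSY} applied it to counts of edge-colorings.

\begin{lemma}\label{lem:holder}
Let $U\ne\emptyset$ be an independent set of $G$. For $u\in U$, form $G_u$ by giving every vertex of $U$ the neighborhood $N(u)$. Then
\[
\log P(G)\le\frac1{|U|}\sum_{u\in U}\log P(G_u)
\quad\text{and}\quad
k_j(G)=\frac1{|U|}\sum_{u\in U}k_j(G_u)\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
For a proper coloring $\chi$ of $G-U$, let $c_u(\chi)$ count the colors absent from $N(u)$. Then $P(G)=\sum_\chi\prod_{u\in U}c_u(\chi)$ and $P(G_u)=\sum_\chi c_u(\chi)^{|U|}$, so H\"older's inequality gives the first claim. The second holds because a clique meets $U$ at most once.
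\end{proof}

\begin{lemma}\label{lem:symm}
For real $\beta,\gamma$, the function $\Phi(G)=\log P(G)+\beta e(G)+\gamma k_{r+1}(G)$ attains its maximum over $n$-vertex graphs at a complete multipartite graph. If $q>r$, $n\ge2r$, and $T$ is the only complete multipartite maximizer, then $T$ is the only maximizer.
\end{lemma}

\begin{proof}
Call two vertices twins if they have the same neighborhood. Let $G$ be a maximizer with nonadjacent vertices $u,w$ that are not twins. By Lemma~\ref{lem:holder} with $U=\{u,w\}$, both $G_u$ and $G_w$ are maximizers, and H\"older's inequality is tight. If $u$ has at least as many twins as $w$, then $G_u$ has more pairs of twins than $G$. Repeating this step, we reach a complete multipartite maximizer.

For the second claim, suppose the process makes at least one step. In the last step, $G_u\cong T$, and $u,w$ lie in one part $V_1$ of $G_u$. Tightness gives $c_w=\lambda c_u$ on all proper colorings of $G-U$, for some $\lambda>0$. Start with the coloring that uses one color per part, and give a new color to a single vertex $y\notin V_1$. Then $c_u$ drops by exactly one, so $c_w$ drops too. This forces $y\in N(w)$, and $c_w$ drops by exactly one. Hence $\lambda=1$, and $w$ is adjacent to every vertex outside $V_1$. In the starting coloring, $c_w=c_u$ now shows that $w$ has no neighbor in $V_1$. So $u$ and $w$ are twins, a contradiction.
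\end{proof}

\subsection{Colorings of complete multipartite graphs}

Let $S(a,k)$ be the Stirling numbers of the second kind, and let $B_a(\theta)=\sum_kS(a,k)\theta^k$. We use the classical identities
\begin{equation}\label{eq:bell}
B_{a+1}=\theta(B_a+B_a'),\qquad B_a(\theta)=e^{-\theta}\sum_{j\ge0}\frac{j^a\theta^j}{j!}.
\end{equation}
By Harper's theorem \cite{Harper}, all $a$ zeros of $B_a$ are real and nonpositive.

Fix $\theta>0$ and a complete multipartite graph $K$ with parts $n_1,n_2,\dots$. Take independent variables $Y_0,Y_1,Y_2,\dots$, where $Y_0$ is Poisson with mean $\theta$ and $\Pr(Y_i=k)=S(n_i,k)\theta^k/B_{n_i}(\theta)$ for $i\ge1$. Let $Z_K$ be their sum. The number of proper colorings with exactly $y_i$ colors on the $i$th part, for every $i$, is $\prod_iS(n_i,y_i)\cdot q!/(q-\sum_i y_i)!$. Therefore
\begin{equation}\label{eq:poisson}
P(K)=q!\,\theta^{-q}e^{\theta}\prod_iB_{n_i}(\theta)\cdot\Pr(Z_K=q).
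\end{equation}
Moreover, given $Z_K=q$, the variables $Y_0,Y_1,Y_2,\dots$ are distributed as the number of unused colors and the numbers of colors on the parts in a uniformly random proper coloring.

By \eqref{eq:bell}, the sum $Y_0+Y_i$ has the law of $J_{n_i}$, where
\begin{equation}\label{eq:J}
\Pr(J_a=j)\propto\frac{j^a\theta^j}{j!},\qquad N_a(\theta):=\E J_a=\frac{B_{a+1}(\theta)}{B_a(\theta)}.
\end{equation}
If $K$ has $r<q$ parts, then $\E Z_K$ increases continuously from $r$ to $\infty$ with $\theta$. The value of $\theta$ with $\E Z_K=q$ is called \emph{centered} for $K$. It satisfies $\theta\le q$.

\begin{lemma}\label{lem:local}
Let $Z$ be the sum of some of the variables $Y_i$. Then $\max_j\Pr(Z=j)=\Theta\bigl((1+\Var Z)^{-1/2}\bigr)$, with absolute constants. If $\E Z$ is an integer, then the maximum is attained at $j=\E Z$.
\end{lemma}

\begin{proof}
By Harper's theorem, each $Y_i$ with $i\ge1$ is a sum of independent Bernoulli variables, and $Y_0$ is a limit of such sums with the same mean. Thus $|\E e^{\mathrm i\varphi Z}|\le\exp(-(1-\cos\varphi)\Var Z)$, and Fourier inversion gives the upper bound. Chebyshev's inequality gives the lower bound. The last claim is Darroch's theorem \cite{Darroch}: a sum of independent Bernoulli variables with integer mean has a mode at its mean.
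\end{proof}

\section{The second-order estimate for many colors}\label{sec:many}

\subsection{The contribution of one part}

Put $\rho_a(\theta)=N_a(\theta)/\theta$ and $g_a=\log\rho_a$, and let $\Delta$ be the forward difference in $a$. For $\alpha\ge0$, let $W(\alpha)$ be the nonnegative solution of $xe^x=\alpha$. The following lemma shows that $g_a$ is strictly concave in $a$.

\begin{lemma}\label{lem:concave}
Fix $L'>0$, and let $\theta\to\infty$. The following hold uniformly for $0\le a\le L'\theta$.
\begin{enumerate}
\item[(i)] For $z$ in a fixed compact subset of the half-plane $\operatorname{Re}z>0$, the function $g_a(\theta z)$ is analytic, and $\Delta^jg_a(\theta z)=O(\theta^{-j})$ for $j=0,1,2$.
\item[(ii)] We have $g_a(\theta)=W(a/\theta)+o(1)$ and $\Delta^2g_a(\theta)\le-\Omega(\theta^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bell}, we have $\rho_a(w)=1+\sum_{j=1}^a(w+\xi_j)^{-1}$, where the $-\xi_j\le0$ are the zeros of $B_a$. So $\operatorname{Re}\rho_a(w)\ge1$ and $|\rho_a(w)|\le1+a/|w|$ for $\operatorname{Re}w>0$. Hence $g_a(\theta z)$ is analytic and locally bounded. Also $\Delta\rho_a=(\log N_a)'$. With all functions evaluated at $\theta z$, this gives
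\begin{equation}\label{eq:diff}
\theta\,\Delta\rho_a=\frac1z+\frac{d}{dz}g_a,\qquad
\theta^2\Delta^2\rho_a=\frac d{dz}\bigl(\theta\,\Delta g_a\bigr).
\end{equation}
Cauchy's estimate bounds $\theta\Delta\rho_a$, hence $\theta\Delta g_a$, and hence $\theta^2\Delta^2\rho_a$. Now (i) follows from
\begin{equation}\label{eq:d2g}
\Delta^2g_a=\log\Bigl(1+\frac{\rho_a\Delta^2\rho_a-(\Delta\rho_a)^2}{\rho_{a+1}^2}\Bigr).
\end{equation}

For (ii), we may pass to a subsequence with $a/\theta\to\alpha$. Fix a real $z>0$, and consider $J_a$ with parameter $\theta z$. The ratio $\Pr(J_a=j+1)/\Pr(J_a=j)$ decreases in $j$, and it tends to $(z/y)e^{\alpha/y}$ when $j/\theta\to y>0$. This limit equals $1$ at $y=ze^x$, where $x=W(\alpha/z)$. So $\E J_a/\theta\to ze^x$, that is, $g_a(\theta z)\to x$. By Vitali's theorem, the derivatives in $z$ converge as well. Since $dx/dz=-x/(z(1+x))$, the first identity in \eqref{eq:diff} yields
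\[
\theta\Delta\rho_a\to\frac1{z(1+x)},\qquad \theta\Delta g_a\to\frac1{ze^x+\alpha}.
\]
The derivative of $ze^x$ is $e^x/(1+x)>0$. By the second identity in \eqref{eq:diff}, $\theta^2\Delta^2\rho_a$ therefore has a negative limit. By \eqref{eq:d2g}, so does $\theta^2\Delta^2g_a$.
\end{proof}

We also need to compare the edge deficit with $M(K)$. Let $t_1,\dots,t_r$ be the part sizes of $T$.

\begin{lemma}\label{lem:DM}
Let $n$ be large, let $K$ be a complete multipartite graph on $n$ vertices, and put $D=e(T)-e(K)$. Then $|D|=O(M(K)/n)$, and $M(K)=0$ only if $K\cong T$.
\end{lemma}

\begin{proof}
Call a part good if $|n_i-a_0|<a_0/(4r)$. The other parts have total size $\sigma=O(M(K)/n^2)$. If $\sigma\ge a_0/(4r)$, then $M(K)=\Omega(n^3)$ and we are done. Otherwise there are exactly $r$ good parts. Since $2D=\sum_i n_i^2-\sum_i t_i^2$ and $\sum_i(t_i-a_0)(t_i-a_0-1)=0$, we get
\[
2D=\sum_{\text{good}}(n_i-a_0)(n_i-a_0-1)-(2a_0+1)\sigma+\sum_{\text{other}}n_i^2=O(M(K)/n).
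\]
If $M(K)=0$, then $K$ has $r$ parts, each of size $a_0$ or $a_0+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

We use \eqref{eq:poisson} with the same $\theta$ for every $K$, and compare the product and the probability separately with those of $T$.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Implied constants may now depend on $L$. Let $\theta$ be centered for $T$. We first check that $\theta=\Theta(q)$. At the parameter $\varepsilon q$, Lemma~\ref{lem:concave}(ii) gives
\[
\E Z_T\le rN_{a_0+1}(\varepsilon q)\le(1+o(1))\,r\varepsilon q\,e^{W(L/\varepsilon)}=(1+o(1))\frac{rLq}{W(L/\varepsilon)}.
\]
This is less than $q$ for a small constant $\varepsilon>0$. So $\varepsilon q\le\theta\le q$, and Lemma~\ref{lem:concave} applies to all $a\le n+1$.

Let $K\not\cong T$. Write $D=e(T)-e(K)$ and $M=M(K)$, so that $1\le M\le n^3$.

\medskip\noindent\textbf{The product.}
For $a\ge1$ put $f_a=\frac1a\sum_{j<a}g_j$, so that $B_a(w)=w^ae^{af_a(w)}$. Let $V$ be uniform on $[0,1]$, and given $V$ let $X$ be binomial with parameters $a-1$ and $V$. Then $X$ is uniform on $\{0,\dots,a-1\}$, and
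\[
\Delta^jf_a=\E\bigl[V^j\Delta^jg_X\bigr]\qquad(j=0,1,2).
\]
Thus $f_a$ inherits the bounds on differences in Lemma~\ref{lem:concave}. Discrete Taylor expansion gives
\[
f_a=f_{a_0}+(a-a_0)\Delta f_{a_0}+\tfrac12(a-a_0)(a-a_0-1)\,\zeta_a,
\]
where $\zeta_a$ is a convex combination of second differences $\Delta^2f_j$. Define
\[
\Psi(z)=\sum_in_if_{n_i}(\theta z)-\sum_it_if_{t_i}(\theta z),
\qquad\text{so that}\qquad
e^{\Psi(z)}=\frac{\prod_iB_{n_i}(\theta z)}{\prod_iB_{t_i}(\theta z)}.
\]
The expansion shows that $\Psi(z)=2D\,\Delta f_{a_0}(\theta z)+O(M/q^2)$, and at $z=1$ the error term is at most $-2\kappa M/q^2$ for a constant $\kappa>0$. Set $\beta=2\Delta f_{a_0}(\theta)$. By \eqref{eq:poisson},
\begin{equation}\label{eq:reduce}
\log P(K)-\log P(T)\le\beta D-\frac{2\kappa M}{q^2}+\log\frac{\Pr(Z_K=q)}{\Pr(Z_T=q)}.
\end{equation}
Put $R=M/(nq)$. By Lemma~\ref{lem:DM} and $n=O(q)$, we have $\Psi(z)=O(R)$ on compact subsets of the right half-plane.

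\medskip\noindent\textbf{The probability.}
It remains to bound the last term of \eqref{eq:reduce} by $\kappa M/q^2$. Since $\Var Z_T\le\E Z_T=q$ and $\Var Z_K\ge\theta$, Lemma~\ref{lem:local} gives
\[
\Pr(Z_T=q)=\Omega(q^{-1/2}),\qquad \Pr(Z_K=q)=O(q^{-1/2}).
\]
So we are done if $M\ge C_1q^2$ for a large constant $C_1$. Assume that $M<C_1q^2$. Together with $M\le n^3$, this gives $M=O(n^{3/2}q)$ and $R=O(\sqrt n)$.

Let $\phi(u)=\E e^{\mathrm iu(Z_T-q)}$. Because of the Poisson summand, the characteristic functions of $Z_T$ and $Z_K$ have modulus at most $e^{-\Omega(qu^2)}$ on $[-\pi,\pi]$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
\Pr(Z_K=q)-\Pr(Z_T=q)=\frac1{2\pi}\int_{-1}^1\phi(u)\Bigl(e^{\Psi(e^{\mathrm iu})-\Psi(1)}-1\Bigr)du+O\bigl(e^{-\Omega(q)}\bigr).
\end{equation}
By Cauchy's estimate, $\Psi(e^{\mathrm iu})-\Psi(1)=\mathrm iu\Psi'(1)+O(Ru^2)$, where $\Psi'(1)=O(R)$ is real. Hence the bracket in \eqref{eq:fourier} equals
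\[
\mathrm iu\Psi'(1)+O\bigl((R+R^2)\,u^2e^{O(Ru^2)}\bigr).
\]
As $R=o(q)$, the error term contributes $O((R+R^2)q^{-3/2})$ to the integral.

For the linear term, Lemma~\ref{lem:concave}(i) shows that $\log\phi$ is analytic and $O(q)$ in a fixed complex neighborhood of $[-1,1]$. Its first derivative vanishes at $0$ because $\theta$ is centered, and its second derivative at $0$ is real. So $|\operatorname{Im}\phi(u)|=O(q|u|^3)e^{-\Omega(qu^2)}$. Since $\operatorname{Re}\phi$ is even, we get $\int_{-1}^1u\phi(u)\,du=O(q^{-3/2})$. Altogether,
\[
\frac{\Pr(Z_K=q)}{\Pr(Z_T=q)}-1=O\Bigl(\frac{R+R^2}{q}+e^{-\Omega(q)}\Bigr)
=\frac M{q^2}\,O\Bigl(\frac1n+\frac M{n^2q}\Bigr)=o\Bigl(\frac M{q^2}\Bigr).
\]
This proves \eqref{eq:second}. The last assertion follows from Lemma~\ref{lem:DM} and Lemma~\ref{lem:symm} with $\gamma=0$.
\end{proof}

\section{The exact result for few colors}\label{sec:few}

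Until the end of Section~\ref{sec:prooffew}, we assume that $q\to\infty$ and $n/q\to\infty$. Every $r$-partite graph on $n$ vertices has at least $\lfloor q/r\rfloor^n$ proper colorings, and
\begin{equation}\label{eq:lower}
\lfloor q/r\rfloor^n=(q/r)^ne^{-o(n)}\ge(q/2r)^n .
\end{equation}

\subsection{Stability and counting}

\begin{lemma}\label{lem:stab}
If $G$ has $n$ vertices and $e(T)$ edges, and $P(G)\ge P(T)$, then $G$ can be made $r$-partite by deleting $o(n^2)$ edges.
\end{lemma}

\begin{proof}
Put $\gamma=1/(2r^2(r+1)^2)$ and $\Phi=\log P+(2r/n)e+\gamma n^{-r}k_{r+1}$. We claim that every $n$-vertex graph satisfies
\begin{equation}\label{eq:Phi}
\Phi\le n\bigl(\log(q/r)+r-1+o(1)\bigr).
\end{equation}
By Lemma~\ref{lem:symm}, it suffices to consider a complete multipartite graph $K$. Fix $\delta>0$. Merge the parts of size less than $\delta n$ into groups of size less than $2\delta n$, leaving $k\le1/\delta+1$ parts. This does not decrease $P$, and it lowers $\Phi$ by $O(\delta n)$ at most.

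Let the new parts have sizes $\alpha_in$. Every proper coloring respects one of the $k^q$ assignments of colors to parts. By the AM--GM inequality, $P(K)\le k^qq^n\prod_i\alpha_i^{\alpha_in}$. Since $q=o(n)$,
\[
\frac{\Phi(K)}n\le\log q+r+\sum_i\alpha_i(\log\alpha_i-r\alpha_i)+\frac{\gamma k_{r+1}(K)}{n^{r+1}}+o(1).
\]
For $0<\alpha\le1$ we have $\log\alpha-r\alpha\le-\log r-1-\frac12(\alpha-1/r)^2$. Every copy of $K_{r+1}$ meets a part with $\alpha_i\le1/(r+1)$, so
\[
\frac{k_{r+1}(K)}{n^{r+1}}\le\sum_{\alpha_i\le1/(r+1)}\alpha_i\le r^2(r+1)^2\sum_i\alpha_i(\alpha_i-1/r)^2 .
\]
Letting $\delta\to0$ proves \eqref{eq:Phi}. Applying it to $G$ and using \eqref{eq:lower}, we get $k_{r+1}(G)=o(n^{r+1})$. Lemma~\ref{lem:ES} finishes the proof.
\end{proof}

Now let $G$ and $s$ be as in Theorem~\ref{thm:few}. Take a partition $V_1,\dots,V_r$ with exactly $s$ class-edges, and let $K$ be the complete $r$-partite graph with these parts. Let $h$ be the number of edges of $K$ missing from $G$, and put $D=e(T)-e(K)\ge0$. Then
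\[
s=h+D,\qquad n_i:=|V_i|=n/r+o(n).
\]
Since $s$ is minimal, every vertex has at least as many neighbors in each other part as in its own.

\begin{lemma}\label{lem:cliques}
After relabeling the parts, $G$ contains $\Omega(sn^{r-1})$ copies of $K_{r+1}$ with two vertices in $V_1$ and one vertex in each other part.
\end{lemma}

\begin{proof}
Put $\eta=1/(32r)$. At most $8rh/n$ vertices miss $n/(4r)$ or more cross-edges. Discard the class-edges at those of them that lie in fewer than $\eta n$ class-edges. This discards at most $h/4\le s/4$ edges. Also discard every class-edge whose two ends each miss at least $\eta n/2$ cross-edges. There are $O(h^2/n^2)=o(s)$ of these.

Each remaining class-edge $uv$ has an end $v$ that misses fewer than $\eta n/2$ cross-edges. The other end $u$ either misses fewer than $n/(4r)$ cross-edges or lies in at least $\eta n$ class-edges. In both cases $u$ has at least $\eta n$ neighbors in each other part. So $u$ and $v$ have at least $\eta n/2$ common neighbors in each other part. As $h=o(n^2)$, the edge $uv$ lies in $\Omega(n^{r-1})$ cliques of the required shape. Some part contains at least $s/(2r)$ such edges.
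\end{proof}

\subsection{The cost of class-edges and the gain from imbalance}

\begin{lemma}\label{lem:cost}
Let $s=o(n^2)$. There is $\omega\to\infty$ such that every graph $F$ with at most $n$ vertices and $m\le s$ edges satisfies
\[
P(F,Q)\le Q^{|V(F)|}e^{-\omega b(m)}\qquad\text{for all integers }0\le Q\le q.
\]
\end{lemma}

\begin{proof}
We may assume that $m,Q\ge1$. Let $p$ be the probability that a uniformly random $Q$-coloring of $F$ is proper. Suppose that a subgraph of $F$ has $m'$ edges and maximum degree at most $d$. Apply Lemma~\ref{lem:Suen} to the indicators of its monochromatic edges, with $\mu=m'/Q$, $\delta\le2d/Q$ and $\Gamma\le m'd/Q^2$. This gives
\begin{equation}\label{eq:suen}
-\log p\ge\frac{m'}{12\max\{d,q\}}.
\end{equation}

Let $d$ be the maximum degree of $F$. If $d\le q$, then $-\log p\ge m/(12q)$. If $d>q$, a largest star gives $-\log p\ge d/q$, and together with \eqref{eq:suen} this gives $-\log p\ge\sqrt{m/(12q)}$. Since $q\to\infty$, the ratio of $-\log p$ to $\min\{m/q^2,\sqrt m/q\}$ tends to infinity.

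It remains to prove the same for the ratio to $m/n$. Fix a small $\delta>0$, and let $X$ be the set of vertices of degree at least $\delta n$. Then $|X|=o(n)$. If at least $m/2$ edges avoid $X$, then \eqref{eq:suen} gives $-\log p\ge m/(24\delta n)$.

Otherwise $|X|\ge m/(2n)$. Color $F-X$ first. Each $w\in X$ has at least $\delta n/2$ neighbors outside $X$. The probability that these neighbors miss $\delta Q$ or more colors is at most $2^q(1-\delta)^{\delta n/2}$. Since $q$ and $|X|$ are $o(n)$,
\[
p\le\delta^{|X|}+n2^q(1-\delta)^{\delta n/2}\le2\delta^{|X|}\le(2\delta)^{m/(2n)}.
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is the second-order estimate in this range. Balanced part sizes are a critical point by symmetry, so the gain is governed by a second difference.

\begin{lemma}\label{lem:gain}
Let $K$ be a complete $r$-partite graph on $n$ vertices with $D=e(T)-e(K)=o(n^2)$. Then $\log P(K)\le\log P(T)+O(b(D))$.
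\end{lemma}

\begin{proof}
Put $v=q^2/n+1=o(q)$. Let $K_0$ be any complete $r$-partite graph with part sizes $a_i=n/r+o(n)$, and let $\theta$ be centered for $K_0$. Write $N_i=N_{a_i}(\theta)\le q$.

\medskip\noindent\textbf{Concentration.}
Let $a=a_i$. By \eqref{eq:J}, the logarithm of $\Pr(J_a=j+1)/\Pr(J_a=j)$ is
\[
\ell(j)=a\log(1+1/j)-\log\bigl((j+1)/\theta\bigr),\qquad\text{and}\qquad \ell'(j)\le-a/(j+1)^2 .
\]
Let $m_a>0$ be the real zero of $\ell$, so that $\lceil m_a\rceil$ is a mode of $J_a$. The probabilities increase up to the mode, so the mode is at most $2N_i\le2q$. Hence $\ell'\le-\Omega(n/q^2)$ within distance $q$ of the mode. By log-concavity, the probabilities fall by a factor $e$ over every $O(\sqrt v)$ steps away from the mode. Thus $\E(J_a-m_a)^2=O(v)$, and so
\[
\theta+\Var Y_i=\Var J_{a_i}=O(v),\qquad N_i=m_{a_i}+O(\sqrt v).
\]
The equation $\ell(m_a)=0$ reads
\[
\frac a{m_a+1}=\frac{\log((m_a+1)/\theta)}{(m_a+1)\log(1+1/m_a)}.
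\]
The right side increases with $m_a$, and $m_a$ increases with $a$. So $(m_a+1)/a$ decreases with $a$, which yields
\begin{equation}\label{eq:N}
|N_i-N_j|=O\bigl(|a_i-a_j|q/n+\sqrt v\bigr).
\end{equation}
Since $\sum_iN_i=q+(r-1)\theta$, it follows that $N_i=(1/r+o(1))q$.

Let $\E^*$ denote expectation given $Z_{K_0}=q$. Let $Y$ be one of $Y_0,\dots,Y_r$, and let $Z$ be the sum of the others. Given $Y+Z=q$, we have $Y-\E Y=\E Z-Z$. Therefore
\[
\E^*(Y-\E Y)^2\le\frac{\min\bigl\{\Var Y\cdot\max_j\Pr(Z=j),\ \Var Z\cdot\max_j\Pr(Y=j)\bigr\}}{\Pr(Y+Z=q)}.
\]
By Lemma~\ref{lem:local}, this is $O(\min\{\Var Y,\Var Z\})=O(v)$. Put $A_i=Y_0+Y_i$. Under the conditioning, this is the number of colors available to a new vertex of the $i$th part. We have shown that
\begin{equation}\label{eq:A}
\E^*(A_i-N_i)^2=O(v),\qquad \E^*Y_0=O(v).
\end{equation}

\medskip\noindent\textbf{Moving one vertex.}
Write $p(a_1,a_2)=P(K_0)$, keeping the other parts fixed, and put
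\[
\lambda(a_1,a_2)=\log\frac{p(a_1+1,a_2)}{p(a_1,a_2+1)}=\log\frac{\E^*A_1}{\E^*A_2}.
\]
By \eqref{eq:N} and \eqref{eq:A},
\begin{equation}\label{eq:first}
\lambda(a_1,a_2)=O\bigl(|a_1-a_2|/n+\sqrt v/q\bigr).
\end{equation}
Adding two vertices instead of one gives
\[
\lambda(a_1+1,a_2)-\lambda(a_1,a_2+1)=\log\frac{p(a_1+2,a_2)\,p(a_1,a_2+2)}{p(a_1+1,a_2+1)^2}
=\log\frac{\E^*A_1^2\cdot\E^*A_2^2}{(\E^*A_1A_2-\E^*Y_0)^2}.
\]
Put $\varepsilon_i=\E^*A_i/N_i-1=O(\sqrt v/q)$. By \eqref{eq:A}, we have
\[
\E^*A_iA_j=N_iN_j\bigl(1+\varepsilon_i+\varepsilon_j+O(v/q^2)\bigr).
\]
The first-order terms cancel in the last logarithm, which is therefore $O(v/q^2)$. Summing these differences and using $\lambda(a_2,a_1)=-\lambda(a_1,a_2)$, we obtain
\begin{equation}\label{eq:sec}
\lambda(a_1,a_2)=O\bigl(|a_1-a_2|\,v/q^2\bigr).
\end{equation}

\medskip\noindent\textbf{Balancing.}
Assume that $D\ge1$. Transform $K$ into $T$ by repeatedly moving a vertex from a largest part to a smallest part. A move from sizes $(a_1+1,a_2)$ to $(a_1,a_2+1)$ adds $a_1-a_2$ edges, and these numbers sum to $D$. Each move lowers $\sum_i|n_i-n/r|$ by at least $2/r$, so there are $O(\sqrt D)$ moves. By \eqref{eq:first} and \eqref{eq:sec},
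\[
\log\frac{P(K)}{P(T)}=O\Bigl(\min\Bigl\{\frac Dn+\frac{\sqrt{Dv}}q,\ \frac Dn+\frac D{q^2}\Bigr\}\Bigr).
\]
If $q^2\ge n$, the second bound is $O(D/n)$. Otherwise $v\le2$. In both cases the right side is $O(b(D))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:few}}\label{sec:prooffew}

The idea is to repair the missing cross-edges by H\"older's inequality while keeping many class-edges.

\begin{proof}[Proof of Theorem \ref{thm:few}]
If $s=0$, then $G\cong T$, so assume that $s\ge1$. Label the parts as in Lemma~\ref{lem:cliques}, and delete the class-edges outside $V_1$. This does not decrease $P$. Choose $u_i\in V_i$ uniformly and independently for $2\le i\le r$. Let $F$ be the random graph in which every vertex of $V_i$ is replaced by a copy of $u_i$, for each $i\ge2$. Applying Lemma~\ref{lem:holder} to $V_2,\dots,V_r$ in turn gives
\[
\log P(G)\le\E\log P(F).
\]
Let $\mathcal C$ be the event that $u_2,\dots,u_r$ form a clique. It fails with probability $O(h/n^2)$. In that case we use $P(F)\le q^n\le(2r)^nP(K)$, which follows from \eqref{eq:lower}.

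Let $A\subseteq V_1$ be the set of common neighbors of $u_2,\dots,u_r$, and put $j=n_1-|A|$. Then $\E j=O(h/n)$. Suppose that $\mathcal C$ holds, so that $F-V_1=K-V_1$. For a proper coloring $\chi$ of this graph, let $Q_\chi$ be the number of unused colors. Then $P(K)=\sum_\chi Q_\chi^{n_1}$. By Lemma~\ref{lem:cost},
\[
P(F)\le\sum_\chi q^jP(G[A],Q_\chi)\le e^{-\omega b(e(G[A]))}\sum_\chi q^jQ_\chi^{n_1-j}.
\]
By H\"older's inequality and \eqref{eq:lower}, the last sum is at most
\[
(q^n)^{j/n_1}P(K)^{1-j/n_1}\le P(K)(2r)^{jn/n_1}.
\]
Taking expectations, we get
\[
\log P(G)\le\log P(K)+O(h/n)-\omega\,\E\bigl[\mathbf 1_{\mathcal C}\,b(e(G[A]))\bigr].
\]
Lemma~\ref{lem:cliques} says that $\E[\mathbf 1_{\mathcal C}\,e(G[A])]=\Omega(s)$. Since $b$ is concave and $b(0)=0$, we have $b(m)\ge(m/s)b(s)$ for $0\le m\le s$. So the last expectation is $\Omega(b(s))$. Lemma~\ref{lem:gain} now gives
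\[
\log P(G)-\log P(T)\le O\bigl(b(D)+h/n\bigr)-\Omega\bigl(\omega\,b(s)\bigr).
\]
The first term is $O(b(s))$, because $h,D\le s$. This proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that the theorem fails for some $r$. Then there is a sequence of counterexamples with $q\to\infty$, each with $G\not\cong T$, $e(G)=e(T)$ and $P(G)\ge P(T)$. After passing to a subsequence, one of three cases holds.

\subsubsection*{Case 1. $n$ is constant}
Put $m=e(T)$. By Whitney's expansion of the chromatic polynomial,
\[
P(G,q)=q^n-mq^{n-1}+\Bigl(\binom m2-k_3(G)\Bigr)q^{n-2}+O(q^{n-3}).
\]
Let $\iota(G)$ count the triples of vertices that span exactly one edge. Summing the number of common neighbors over all edges gives
\[
3k_3(G)=\sum_vd(v)^2-nm+\iota(G).
\]
The degrees of $T$ differ by at most one, and $\iota(T)=0$. So $k_3(G)\ge k_3(T)$. Equality forces $G$ to be complete multipartite with the degree sequence of $T$, that is, $G\cong T$. Hence $k_3(G)>k_3(T)$, and $P(G)<P(T)$ for large $q$. This is a contradiction.

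\subsubsection*{Case 2. $n\to\infty$ and $n/q$ is bounded}
Since $e(G)=e(T)$, Theorem~\ref{thm:many} gives $P(G)<P(T)$, a contradiction.

\subsubsection*{Case 3. $n/q\to\infty$}
Lemma~\ref{lem:stab} gives $s=o(n^2)$, and Tur\'an's theorem gives $s\ge1$. By Theorem~\ref{thm:few}, we have $P(G)<P(T)$. This last contradiction completes the proof. \qed

\section{Concluding remarks}\label{sec:end}

We have shown that, for each $r$, Lazebnik's conjecture can fail for only finitely many values of $q$. Two questions remain.

\medskip\noindent\textbf{The number of colors needed.}
The examples of Ma and Naves \cite{MN} show that $q_0(r)=\Omega(r^2/\log r)$. Their asymptotic result suggests that this may be the true order. Our argument passes to subsequences and gives no explicit upper bound.

\begin{problem}
Does Theorem~\ref{thm:main} hold with $q_0(r)=O(r^2/\log r)$?
\end{problem}

\noindent\textbf{The bipartite case.}
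By Corollary~\ref{cor}, at most finitely many pairs $(n,q)$ violate the conjecture for $r=2$, and we expect that none does. For even $q$, Lemma~\ref{lem:symm} suggests a route. It would suffice to find, for each $n$, a number $\beta$ for which $T_{n,2}$ is the only maximizer of $\log P(K,q)+\beta e(K)$ among complete multipartite graphs. Remark~1 shows that odd $q$ needs a different argument.

\begin{thebibliography}{99}\small

\bibitem{Bol} B. Bollob\'as, On complete subgraphs of different orders, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.

\bibitem{CL} H. Chen and Y. Li, Optimal spectral supersaturation for cliques and odd cycles, arXiv preprint, October 2026.

\bibitem{Darroch} J. N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

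\bibitem{Fuentes} M. M. Fuentes, The extremality of 2-partite Tur\'an graphs with respect to the number of colorings, arXiv:2201.00036.

\bibitem{Harper} L. H. Harper, Stirling behavior is asymptotically normal, \emph{Ann. Math. Statist.} 38 (1967), 410--414.

\bibitem{Janson} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} 13 (1998), 467--483.

\bibitem{Laz91} F. Lazebnik, Some corollaries of a theorem of Whitney on the chromatic polynomial, \emph{Discrete Math.} 87 (1991), 53--64.

\bibitem{LazSurvey} F. Lazebnik, The maximum number of colorings of graphs of given order and size: a survey, \emph{Discrete Math.} 342 (2019), 2783--2791.

\bibitem{LPW} F. Lazebnik, O. Pikhurko and A. Woldar, Maximum number of colorings of $(2k,k^2)$-graphs, \emph{J. Graph Theory} 56 (2007), 135--148.

\bibitem{LT} F. Lazebnik and S. Tofts, An extremal property of Tur\'an graphs, \emph{Electron. J. Combin.} 17 (2010), R170.

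\bibitem{Lin} N. Linial, Legal coloring of graphs, \emph{Combinatorica} 6 (1986), 49--54.

\bibitem{LPS} P.-S. Loh, O. Pikhurko and B. Sudakov, Maximizing the number of $q$-colorings, \emph{Proc. London Math. Soc.} 101 (2010), 655--696.

\bibitem{MN} J. Ma and H. Naves, Maximizing proper colorings on graphs, \emph{J. Combin. Theory Ser. B} 115 (2015), 236--275.

\bibitem{Norin} S. Norin, Tur\'an graphs and the number of colorings, \emph{SIAM J. Discrete Math.} 25 (2011), 260--266.

\bibitem{PSY} O. Pikhurko, K. Staden and Z. B. Yilma, The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 341--356.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

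\bibitem{Tofts} S. N. Tofts, An extremal property of Tur\'an graphs, II, \emph{J. Graph Theory} 75 (2014), 275--283.

\bibitem{Wilf} H. S. Wilf, Backtrack: an $O(1)$ expected time algorithm for the graph coloring problem, \emph{Inform. Process. Lett.} 18 (1984), 119--121.

\end{thebibliography}

\end{document}
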